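\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{paralist}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\sym{\mathfrak S}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Iterated convex equipartitions via shuffles and mapping degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In their work on iterated convex equipartitions, Blagojevi\'c \& Sadovek proved that the wreath product of the configuration spaces of $n_1,\dots,n_k$ points in $\R^d$ has no equivariant map to the associated test sphere exactly when all the $n_i$ are powers of one prime.
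We give a short proof of both directions, for all values of the parameters, using only the classical properties of the mapping degree.
No cell model of the configuration space, obstruction theory or twisted coefficients are needed, and the case $k=1$, due to Blagojevi\'c \& Ziegler, is proved along with the others.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

The problem of Nandakumar \& Ramana-Rao \cite{NR} is to cut a convex polygon into $n$ convex parts which agree in both area and perimeter.
Its version in $\R^d$ asks to equalise one measure and $d-1$ continuous functions of convex bodies.
Karasev, Hubard \& Aronov \cite{KHA} showed that a solution exists provided there is no $\sym_n$-equivariant map
\begin{equation}\label{eq: classical}
	F(\R^d,n)\longrightarrow S(W_n^{\oplus d-1}).
\end{equation}
Here $F(\R^d,n)$ is the space of $n$-tuples of distinct points in $\R^d$, the space $W_n\subseteq\R^n$ consists of the vectors with coordinate sum zero, and $S(\cdot)$ denotes the unit sphere.
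Building on Fuks \cite{Fuks} and Vassiliev \cite{Vas}, they excluded such a map for prime powers $n$ \cite[Thm.\,1.10]{KHA}.
Blagojevi\'c \& Ziegler \cite[Thm.\,1.2]{BZ} proved that a map \eqref{eq: classical} exists precisely when $n$ is not a prime power.

\medskip
Blagojevi\'c \& Sadovek \cite{BS} studied partitions made in $k$ rounds.
For $k=1$ their group, configuration space and representation are $\mathscr S_1(n_1):=\sym_{n_1}$, $C_1(d;n_1):=F(\R^d,n_1)$ and $W_1(d-1;n_1):=W_{n_1}^{\oplus d-1}$.
For $k\ge2$, with ${\bf n}=(n_1,\dots,n_k)$ and ${\bf n}'=(n_1,\dots,n_{k-1})$, they are
\begin{align*}
	\mathscr S_k({\bf n})&:=\mathscr S_{k-1}({\bf n}')^{\times n_k}\rtimes\sym_{n_k},\\
	C_k(d;{\bf n})&:=C_{k-1}(d;{\bf n}')^{\times n_k}\times F(\R^d,n_k),\\
	W_k(d-1;{\bf n})&:=W_{k-1}(d-1;{\bf n}')^{\oplus n_k}\oplus W_{n_k}^{\oplus d-1}.
\end{align*}
The group acts on both spaces by $((\gamma_i)_i;\sigma)\cdot((\xi_i)_i;\eta)=((\gamma_i\xi_{\sigma^{-1}(i)})_i;\sigma\eta)$.
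The purpose of this paper is to give an elementary proof of their main result \cite[Thm.\,1.3]{BS}.

\begin{theorem}[Blagojevi\'c \& Sadovek]\label{theorem: main}
	For integers $k\ge1$, $d\ge2$ and $n_1,\dots,n_k\ge2$, the following are equivalent.
	\begin{compactenum}[\quad\rm(i)]
		\item There is no continuous $\mathscr S_k({\bf n})$-equivariant map $C_k(d;{\bf n})\longrightarrow S(W_k(d-1;{\bf n}))$.
		\item The numbers $n_1,\dots,n_k$ are all powers of one prime.
	\end{compactenum}
\end{theorem}

For the passage from this theorem to iterated equipartitions we refer to \cite[Sec.\,2 and 6]{BS}.

\medskip
The proof in \cite[Sec.\,3]{BS} starts from the cell model of $F(\R^d,n)$ constructed in \cite{BZ}.
It determines orbits, orientations and incidence signs of cells in products of these models, and then evaluates an obstruction class with twisted coefficients.
The further proofs given there treat one direction each.
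Non-existence is reduced to an obstruction computation of Pali\'c \cite{Pal}.
Existence is reduced to \cite[Thm.\,1.2]{BZ}, or obtained on the cell model by the transfer argument of \"Ozaydin \cite{Oz}, or deduced from \cite{AKS,AKu}.
The last of these routes omits the case where $d=2$ and $n_1\cdots n_k$ is twice a prime power.
The recent treatment of reflection groups by Baris \cite[Prop.\,5.1]{Baris} also rests on a cell model and its incidence numbers.

\medskip
We work instead with self-maps of the vector space $W:=W_k(d-1;{\bf n})$, in three steps.
\begin{compactitem}[\quad --]
	\item In Section \ref{section: shuffles} we group the entries of a vector $x\in W$ into clusters of nearby points. A group element is a \emph{shuffle} of $x$ if it keeps the labels within each cluster in order.
	\item In Section \ref{section: non-existence} an explicit formula lifts $W$ into the configuration space. From an equivariant map we then get a self-map of $W$ whose zeros in a ball have signed count $1$. Shuffles split these zeros into classes of constant sign, and in the prime power case the prime divides the size of each class.
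	\item In Section \ref{section: existence} we show that a nowhere vanishing self-map of $W$ which commutes with shuffles yields an equivariant map. Outside the prime power case we build one by altering the identity on a ball and on finitely many tubes.
\end{compactitem}

\medskip
Several of the ideas have predecessors.
Shuffles and their binomial counts occur in the boundary formulas of \cite{Fuks,Vas,BZ}, and our lifted ball plays the role of the top cell of \cite{BZ,BS}.
Counting the zeros of a generic equivariant map is a classical way to prove Borsuk--Ulam theorems \cite[Sec.\,2.2]{Mat}; Akopyan, Avvakumov \& Karasev \cite{AAK} do this modulo $p$ on the polyhedron of \cite{BZ}.
Changing a degree by binomial coefficients, through modifications near vectors with two distinct entries, is the method of Avvakumov \& Karasev \cite{AK}, developed further in \cite{AKu,AKS}.
Forming clusters and sorting each by the last coordinate appears, for another purpose, in \cite[App.\,A]{Baris}.
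Our contribution is the direct passage between equivariant maps and maps commuting with shuffles (Lemmas \ref{lem: stacking} and \ref{lem: sorting}), which allows both degree arguments to take place in a vector space.

\section{Clusters and shuffles}\label{section: shuffles}

In this section we unfold the recursive definitions and introduce shuffles.
Throughout, maps are continuous, $[r]:=\{1,\dots,r\}$, $n:=n_1\cdots n_k$, $G:=\mathscr S_k({\bf n})$ and $W:=W_k(d-1;{\bf n})$.

\subsection{Coordinates}

Consider the rooted tree of depth $k$ in which a vertex $v$ of depth $\ell<k$ has $n(v):=n_{k-\ell}$ children, labelled by $[n(v)]$.
We call the vertices of depth less than $k$ \emph{nodes}.
For $k=1$ there is just one node, and the index $v$ can be ignored everywhere.

The group $G$ is the automorphism group of this tree: the element $((\gamma_i)_i;\sigma)$ moves the $i$th branch at the root to position $\sigma(i)$ and applies $\gamma_{\sigma(i)}$ to it.
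An element $g\in G$ sends the $i$th child of a node $v$ to the $g_v(i)$th child of $g(v)$, for some $g_v\in\sym_{n(v)}$.
The permutations $g_v$ can be prescribed independently, they determine $g$, and $(g'g)_v=g'_{g(v)}\circ g_v$.

The group acts on families $z=(z_{v,i})$, indexed by nodes $v$ and labels $i\in[n(v)]$, by the rule
\[
	(gz)_{g(v),\,g_v(i)}=z_{v,i}.
\]
In these terms $C_k(d;{\bf n})=\prod_vF(\R^d,n(v))$ and
\[
	W=\Big\{x=(x_{v,i}):\ x_{v,i}\in\R^{d-1},\ \sum_{i}x_{v,i}=0\text{ for every node }v\Big\}.
\]
The action on $W$ is orthogonal for the Euclidean norm, and $\dim W=(d-1)(n-1)$.

We write a configuration as $z=(x,y)$, where $z_{v,i}=(x_{v,i},y_{v,i})\in\R^{d-1}\times\R$, and call the numbers $y_{v,i}$ its \emph{heights}.
Translating the points at each node retracts $C_k(d;{\bf n})$ equivariantly onto
\[
	X:=\{(x,y)\in C_k(d;{\bf n}):\ x\in W\}\ \subseteq\ W\times Y,\qquad\text{where } Y:=\prod_v\R^{n(v)}.
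\]
Hence it suffices to decide whether there is a $G$-equivariant map $X\to S(W)$.

The action on $X$ is free.
Indeed, if $g$ fixes $z\in X$ and a node $v$, then $g_v=\id$ because the points $z_{v,i}$ are distinct.
So $g$ fixes the children of $v$, and starting at the root we get $g=1$.

\subsection{Shuffles}

\begin{definition}
	Let $x\in W$.
	The \emph{clusters} of $x$ at a node $v$ are the connected components of the graph on $[n(v)]$ in which $i$ and $j$ are adjacent if $\|x_{v,i}-x_{v,j}\|\le1$.
	An element $g\in G$ is a \emph{shuffle} of $x$ if, for every node $v$, the permutation $g_v$ is increasing on each cluster of $x$ at $v$.
	The set of shuffles of $x$ is denoted by $\Sh(x)$.
\end{definition}

\begin{lemma}\label{lem: shuffles}
	Shuffles have the following properties.
	\begin{compactenum}[\quad\rm(i)]
		\item The sets $\{gx:g\in\Sh(x)\}$, for $x\in W$, are the classes of an equivalence relation on $W$.
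		\item $\Sh(x)\subseteq\Sh(x')$ for all $x'$ sufficiently close to $x$.
		\item If $A$ is a cluster of $x$ at $v$, then $\binom{n(v)}{|A|}$ divides $|\Sh(x)|$.
	\end{compactenum}
\end{lemma}
\begin{proof}
	(i) The permutation $g_v$ carries the clusters of $x$ at $v$ to the clusters of $gx$ at $g(v)$. Identities, inverses and composites of increasing bijections are increasing.

	(ii) Non-adjacency is an open condition, so each cluster of $x'$ lies in a cluster of $x$.

	(iii) A shuffle is specified by choosing the images of the clusters at every node. So $|\Sh(x)|$ is the product over all nodes $v$ of the multinomial coefficients $n(v)!/\prod_A|A|!$, where $A$ runs over the clusters at $v$. Such a coefficient is a multiple of each $\binom{n(v)}{|A|}$.
\end{proof}

As in \cite{BZ,BS}, prime powers enter through an observation of Ram \cite{Ram}.

\begin{lemma}\label{lem: binomial}
	Let $r\ge2$. A prime $p$ divides all of $\binom r1,\dots,\binom r{r-1}$ if and only if $r$ is a power of $p$.
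\end{lemma}
\begin{proof}
	Write $r=p^ab$ with $p\nmid b$. Then $(1+t)^r\equiv(1+t^{p^a})^b \pmod p$.
	If $b=1$, the right side is $1+t^r$.
	If $b>1$, we get $\binom r{p^a}\equiv b\not\equiv0\pmod p$.
\end{proof}

\section{Non-existence in Theorem \ref{theorem: main}: counting zeros}\label{section: non-existence}

In this section we prove that (ii) implies (i).
Besides the Weierstrass approximation theorem, we use two textbook facts.
\begin{compactitem}[\quad --]
	\item \emph{Degree formula} \cite[Sec.\,5.1]{Hirsch}.
	Let $B\subseteq W$ be a closed ball centred at the origin, and let $\psi\colon W\to W$ be smooth, with $0$ as a regular value and with $\|\psi(x)-x\|<\|x\|$ on $\partial B$.
	Then $\psi$ has finitely many zeros in $B$, and the signs of $\det D\psi$ at these zeros add up to $1$.
	\item \emph{Parametric Sard theorem} \cite[Sec.\,2.3]{GP}.
	If $\mathscr P$ is a finite-dimensional vector space and $E\colon\mathscr P\times W\to W$ is a smooth submersion, then $0$ is a regular value of $E(P,\cdot)$ for almost all $P\in\mathscr P$.
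\end{compactitem}

\medskip
The key step is to separate coinciding points by stacking them in the order of their labels.

\begin{lemma}[Stacking]\label{lem: stacking}
	There is a smooth map $s\colon W\to X$ of the form $s(x)=(x,h(x))$ such that $s(gx)=g\,s(x)$ for all $x\in W$ and $g\in\Sh(x)$.
\end{lemma}
\begin{proof}
	Choose a smooth function $\kappa\colon\R^{d-1}\to[0,1]$ with $\kappa(0)=1$ which vanishes outside the unit ball, and set
	\[
		h(x)_{v,i}:=\sum_{j<i}\kappa(x_{v,i}-x_{v,j}).
	\]
	If $x_{v,i}=x_{v,i'}$ and $i<i'$, then
	$h(x)_{v,i'}-h(x)_{v,i}=\sum_{i\le j<i'}\kappa(x_{v,i}-x_{v,j})\ge\kappa(0)=1$.
	Thus $s(x)\in X$.
	Only labels $j$ in the cluster of $i$ have $\kappa(x_{v,i}-x_{v,j})\ne0$, so for $g\in\Sh(x)$ we have
	\[
		h(gx)_{g(v),\,g_v(i)}=\sum_{j\,:\,g_v(j)<g_v(i)}\kappa(x_{v,i}-x_{v,j})=h(x)_{v,i}.\qedhere
	\]
\end{proof}

\begin{proof}[Proof of non-existence in Theorem \ref{theorem: main}]
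	Let $n_1,\dots,n_k$ be powers of a prime $p$, and suppose that $f\colon X\to S(W)$ is equivariant.

	If $x\in W$ has a single cluster at every node, then $\|x_{v,i}\|\le n$ for all $v$ and $i$, because the entries at each node sum to zero.
	So we can fix $R>0$ such that every $x$ with $\|x\|>R$ has at least two clusters at some node.
	Let $B\subseteq W$ be the closed ball of radius $R+1$ about the origin.
	Define an equivariant map $\widetilde f\colon X\to W$ by
	\[
		\widetilde f(x,y):=(1-\lambda(x))\,f(x,y)+\lambda(x)\,x,\qquad \lambda(x):=\max\{0,\|x\|-R\}.
	\]
	Then $\widetilde f(s(x))$ has norm $1$ for $\|x\|\le R$, and equals $x$ on $\partial B$.

	\medskip
	First we put this map in general position.
	Approximating on the compact set $G\cdot s(B)$ and averaging over $G$ gives an equivariant polynomial map $P\colon W\times Y\to W$ with $\|P-\widetilde f\|<1$ on $s(B)$.
	Let $\mathscr P$ be the space of equivariant polynomial maps $W\times Y\to W$ of degree at most $\max\{\deg P,|G|\}$.
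	For each $z\in X$, evaluation at $z$ maps $\mathscr P$ onto $W$.
	Indeed, let $q$ be a product of $|G|-1$ affine functions which equals $1$ at $z$ and $0$ on the rest of the orbit of $z$.
	As the action is free, the element $\zeta\mapsto\sum_{g\in G}q(g^{-1}\zeta)\,gw$ of $\mathscr P$ takes the prescribed value $w\in W$ at $z$.
	Hence $(Q,x)\mapsto Q(s(x))$ is a submersion $\mathscr P\times W\to W$.
	After a small change of $P$ within $\mathscr P$ we may therefore also assume that $0$ is a regular value of
	\[
		\psi:=P\circ s\colon W\longrightarrow W.
	\]

	Now let $Z$ be the set of zeros of $\psi$ in $B$.
	Since $\|\psi-\widetilde f\circ s\|<1$ on $B$, every $x\in Z$ has $\|x\|>R$, and the degree formula gives
	\begin{equation}\label{eq: count}
		\sum_{x\in Z}\sgn\det D\psi(x)=1.
	\end{equation}
	Let $x\in Z$ and $g\in\Sh(x)$.
	By Lemmas \ref{lem: shuffles}(ii) and \ref{lem: stacking} we have $\psi\circ g=g\circ\psi$ near $x$.
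	Therefore $gx\in Z$ and
	\[
		D\psi(gx)=g\,D\psi(x)\,g^{-1}.
	\]
	So $Z$ is a disjoint union of classes from Lemma \ref{lem: shuffles}(i), and $\det D\psi$ is constant on each of them.
	The class of $x$ has exactly $|\Sh(x)|$ elements, since the points $s(gx)=g\,s(x)$ are distinct for distinct $g\in\Sh(x)$.
	As $x$ has at least two clusters at some node, $p$ divides $|\Sh(x)|$ by Lemmas \ref{lem: shuffles}(iii) and \ref{lem: binomial}.
	Thus $p$ divides the left side of \eqref{eq: count}, a contradiction.
\end{proof}

\section{Existence in Theorem \ref{theorem: main}: a map of degree zero}\label{section: existence}

In this section we construct an equivariant map when (ii) fails.
We first reverse the stacking, by sorting a configuration according to its heights.

\begin{lemma}[Sorting]\label{lem: sorting}
	Suppose that a map $\varphi\colon W\to W\setminus\{0\}$ satisfies
	\begin{equation}\label{eq: shuffle}
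		\varphi(gx)=g\,\varphi(x)\qquad\text{for all }x\in W\text{ and }g\in\Sh(x).
	\end{equation}
	Then there is a $G$-equivariant map $X\to S(W)$.
\end{lemma}
\begin{proof}
	For $z=(x,y)\in X$ put
	\[
		\rho(z):=\frac1n\min_{v,\ i\ne j}\|z_{v,i}-z_{v,j}\|>0\qquad\text{and}\qquad\bar x:=\frac{x}{\rho(z)}.
	\]
	The map $z\mapsto\bar x$ is continuous and equivariant.
	If $i\ne j$ lie in one cluster of $\bar x$ at $v$, then $\|x_{v,i}-x_{v,j}\|\le(n-1)\rho(z)<\|z_{v,i}-z_{v,j}\|$.
	So the heights within each cluster of $\bar x$ are distinct.

	Say that $g\in G$ \emph{sorts} $z$ if at every node the heights of $gz$ increase weakly with the label.
	The sets $X_g:=\{z\in X:g\text{ sorts }z\}$ form a finite closed cover of $X$.
	Define
	\[
		f(z):=g^{-1}\varphi(g\bar x)\qquad\text{for }z\in X_g.
	\]
	If both $g$ and $g'$ sort $z$, then $g_v$ and $g'_v$ put each cluster of $\bar x$ at $v$ in the same order, namely that of the heights.
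	Hence $g'g^{-1}\in\Sh(g\bar x)$, and \eqref{eq: shuffle} gives $\varphi(g'\bar x)=g'g^{-1}\varphi(g\bar x)$.
	So $f$ is well defined and continuous.
	If $g$ sorts $z$ and $\gamma\in G$, then $g\gamma^{-1}$ sorts $\gamma z$, whence $f(\gamma z)=\gamma f(z)$.
	The required map is $f/\|f\|$.
\end{proof}

To construct $\varphi$ we use three standard facts about self-maps $\beta$ of a sphere $\Sigma$ of positive dimension.
We say that $\beta$ is \emph{supported} in a closed spherical cap $D$ if it is the identity off the interior of $D$.
\begin{compactitem}[\quad --]
	\item For every integer $c$ there is a map of degree $1+c$ supported in $D$. To obtain it, pinch off a sphere inside $D$ and map this sphere to $\Sigma$ with degree $c$.
	\item When maps supported in disjoint caps are patched together, the numbers $\deg\beta-1$ add up. Indeed, viewing $D$ as an oriented singular chain, the cycle $\beta_\#D-D$ represents $(\deg\beta-1)[\Sigma]$.
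	\item \emph{Hopf's theorem} \cite[Sec.\,5.1]{Hirsch}. A map of degree zero extends to a map into $\Sigma$ from the ball bounded by $\Sigma$.
\end{compactitem}

\begin{proof}[Proof of existence in Theorem \ref{theorem: main}]
	Suppose that $n_1,\dots,n_k$ are not all powers of one prime.
	Then $n\ge6$, so $\dim W\ge5$.
	By Lemma \ref{lem: binomial} no prime divides all the numbers $\binom{n(v)}m$ with $0<m<n(v)$.
	Hence there are integers $c_{v,m}$ such that
	\begin{equation}\label{eq: bezout}
		1+\sum_v\sum_{m=1}^{n(v)-1}c_{v,m}\binom{n(v)}m=0.
	\end{equation}

	\medskip\noindent\emph{The tubes.}
	Fix a non-zero vector $e\in\R^{d-1}$.
	Let $v$ be a node and let $A\subseteq[n(v)]$ have size $m$, where $0<m<n(v)$.
	Take the vector whose entry at $(v,i)$ is $(n(v)-m)e$ for $i\in A$ and $-me$ for $i\notin A$, and whose entries at all other nodes vanish.
	Normalise it to a unit vector $u_{v,A}\in W$.
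	These vectors are pairwise distinct, and $g\,u_{v,A}=u_{g(v),\,g_v(A)}$ for $g\in G$.

	Let $\Sigma\subseteq W$ be the sphere of radius $\frac12$ about the origin, and define caps and tubes
	\[
		D_{v,A}:=\{a\in\Sigma:\langle a,u_{v,A}\rangle\ge\delta\},\qquad
		T_{v,A}:=\{a+t\,u_{v,A}:a\in D_{v,A},\ t\ge0\}\cong D_{v,A}\times[0,\infty).
	\]
	Here $\delta\in(0,\frac12)$ is so close to $\frac12$ that the caps are pairwise disjoint.
	Then so are the tubes, since each lies in the convex cone over its cap and misses the origin.
	The tubes lie in $\{\|x\|\ge\frac12\}$, and the boundary of a tube relative to this set is its \emph{wall}, the part with $a\in\partial D_{v,A}$.
	The group $G$ permutes the tubes.

	Let $\tau_{v,A}\in G$ be the element whose permutation at $v$ maps $[m]$ onto $A$ and is increasing on $[m]$ and on its complement, and whose permutations at all other nodes are trivial.
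	It fixes the node $v$, and so it carries $T_{v,[m]}$ onto $T_{v,A}$.

	\medskip\noindent\emph{The map.}
	For each $v$ and $m$ choose a map $\beta\colon\Sigma\to\Sigma$ of degree $1+c_{v,m}$ supported in $D_{v,[m]}$.
	With $u:=u_{v,[m]}$, define $\varphi_{v,m}$ on $T_{v,[m]}$ by
	\[
		\varphi_{v,m}(a+tu):=L_t(\beta(a)),\qquad\text{where}\quad L_t(w):=w+\frac t\delta\langle w,u\rangle u.
	\]
	This map has no zeros, because $L_t$ is an invertible linear map for $t\ge0$.
	It is the identity on the wall, where $\beta(a)=a$ and $\langle a,u\rangle=\delta$.
	We thus obtain a continuous, nowhere vanishing map $\varphi$ on $\{\|x\|\ge\frac12\}$ by setting
	\[
		\varphi:=\tau_{v,A}\circ\varphi_{v,|A|}\circ\tau_{v,A}^{-1}\quad\text{on }T_{v,A},\qquad\qquad\varphi:=\id\quad\text{off the tubes}.
	\]
	It maps $\Sigma$ to itself.
	Conjugation preserves degrees, so each of the $\binom{n(v)}m$ caps $D_{v,A}$ with $|A|=m$ adds $c_{v,m}$ to the degree of the identity.
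	By \eqref{eq: bezout} the degree of $\varphi|_\Sigma$ is zero, and Hopf's theorem extends $\varphi$ to a map $W\to W\setminus\{0\}$.

	\medskip\noindent\emph{Verification of \eqref{eq: shuffle}.}
	Let $g\in\Sh(x)$. There are three cases.
	\begin{compactitem}[\quad --]
		\item If $\|x\|\le\frac12$, then $x$ has a single cluster at every node, and so $g=1$.
		\item If $x$ lies outside this ball and outside all tubes, then so does $gx$, and $\varphi(gx)=gx=g\,\varphi(x)$.
		\item Let $x=a+t\,u_{v,A}\in T_{v,A}$.
		Wherever two entries of $u_{v,A}$ agree, the corresponding entries of $x$ are at distance at most $2\|a\|=1$.
		Hence $g_v$ is increasing on $A$ and on its complement, and the permutations of $g$ at all other nodes are trivial.
		It follows that $g\,\tau_{v,A}=\tau_{v,A'}$ for $A':=g_v(A)$.
		Therefore $gx\in T_{v,A'}$ and
		\[
			\varphi(gx)=\tau_{v,A'}\,\varphi_{v,|A|}(\tau_{v,A'}^{-1}gx)=g\,\tau_{v,A}\,\varphi_{v,|A|}(\tau_{v,A}^{-1}x)=g\,\varphi(x).
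		\]
	\end{compactitem}
	Lemma \ref{lem: sorting} now provides the equivariant map.
\end{proof}

\begin{remark}
	The self-maps of spheres constructed in \cite{AK,AKu,AKS} are fully equivariant, so a modification on a cap has to commute with the stabiliser of that cap.
	Here the only shuffle of a point in a tube which keeps it in that tube is the identity, so $\beta$ is subject to no symmetry condition.
	For this reason the case where $d=2$ and $n$ is twice a prime power needs no separate treatment.
	For example, the identity $1-\binom61-\binom62+\binom63=0$ yields an $\sym_6$-equivariant map $F(\R^2,6)\to S(W_6)$.
\end{remark}

\end{document}
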